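\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ein}{\mathcal E_{\mathrm{in}}}
\newcommand{\rH}{\mathrm H}
\newcommand{\rP}{\mathrm P}
\newcommand{\dist}{\operatorname{dist}}

\title{The P-HAN Transition for Arbitrary Finite-Energy Director Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{P-HAN transition, Ericksen-Leslie system, defects, global \L ojasiewicz inequality}

\begin{document}

\begin{abstract}
We study the 3D simplified Ericksen-Leslie system in a layer with a magnetic field, planar anchoring on one substrate and Rapini-Papoular anchoring on the other. The director is an arbitrary $\Sp$-valued map, subject to no planar ansatz, hemisphere condition or smallness assumption. In the infinite layer, every Ginzburg-Landau limit of finite excess energy $\Ein$ loses all its defects in finite time. It then converges to the planar state if the thickness is at most critical, and to the hybrid aligned state otherwise. Away from the critical thickness the convergence is exponential and the defects are gone by time $C(1+\Ein^2)$. The exponent $2$ is optimal for the relaxation time. The main tool is a \L ojasiewicz inequality that holds at every energy level. In a cell of period $\ell$ the same results hold for $\Ein\le c\,\ell$. Some restriction is needed there: every periodic cell, however thin, carries infinitely many equilibria.
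\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a nematic film between a substrate P that imposes a planar direction and a substrate H that prefers the normal direction. The film stays planar while it is thin, and it bends into the hybrid aligned (HAN) state beyond a critical thickness \cite{BB}. Li and Yu \cite{LY} justified this P-HAN transition along the 3D flow when the director stays in a fixed plane. The director is then a scalar angle, which obeys a maximum principle and cannot form topological defects. A real sample starts out full of point defects, threads and walls. We ask whether all of them disappear, how long this takes, and whether the thickness alone decides the final state.

\subsection{Hydrodynamical flow of the director field}

Fix $d,h,L>0$. For $\ell\in\mathbb N$ let $\T=(\R/\ell\mathbb Z)^2$, and for $\ell=\infty$ let $\T=\R^2$. Put $\Omega=\T\times(0,d)$, $x=(x',z)$, $\rH=\{z=0\}$ and $\rP=\{z=d\}$. The velocity $u$ and the director $n\in\Sp$ solve
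\begin{equation}\label{EL}
\left\{\begin{aligned}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p&=-\nabla\cdot(\nabla n\odot\nabla n),\qquad \operatorname{div}u=0,\\
\partial_tn+u\cdot\nabla n&=\Delta n+|\nabla n|^2n+h^2n_3(e_3-n_3n),
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{BC}
u=0\ \text{ on }\rH\cup\rP,\qquad n=e_1\ \text{ on }\rP,\qquad \partial_\nu n=Ln_3(e_3-n_3n)\ \text{ on }\rH .
\end{equation}
For $\ell=1$ this is the problem of \cite{LY} before the planar ansatz is imposed.

The critical thickness is $d_c=h^{-1}\arctan(h/L)$. Let $\phi_*\ge0$ be the minimizer of
\[
G[\theta]=\frac12\int_0^d(\theta'^2+h^2\cos^2\theta)\,dz+\frac L2\cos^2\theta(0),\qquad\theta(d)=0,
\]
and set $n_\pm(z)=(\cos\phi_*,0,\pm\sin\phi_*)$. If $d\le d_c$, then $n_\pm=e_1$ is the P state. If $d>d_c$, then $n_+\ne n_-$ are the two HAN states. The initial data are arbitrary finite-energy perturbations:
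\begin{equation}\label{data}
u_0\in L^2_\sigma(\Omega),\qquad n_0-n_+\in H^1(\Omega),\qquad |n_0|=1,\qquad n_0=e_1\ \text{ on }\rP .
\end{equation}

We write $X\lesssim Y$ if $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$. Unless stated otherwise, constants depend only on $d,h,L$. They do not depend on $\ell$, on the data, or on the parameter $\eps$ below. A norm without a subscript is an $L^2$-norm.

\subsection{Ginzburg-Landau limits}

Solutions of \eqref{EL} can blow up \cite{HLLW}, so we construct global solutions by penalization, as in \cite{LL,LW}. Choose a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. For $n\in\R^3$ put
\[
w(n)=\frac12\Big(1-\chi(|n|)\frac{n_3^2}{|n|^2}\Big),\qquad q=1-|n|^2,\qquad
F_\eps(z,n)=h^2w(n)+\frac{q^2}{4\eps^2}+\frac12\phi_*'(z)^2q .
\]
On $\Sp$ we have $-\nabla w=n_3(e_3-n_3n)$. The last term of $F_\eps$ vanishes on $\Sp$, and it makes $n_\pm$ exact equilibria for every $\eps$.

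A \emph{column} is a map $\gamma\in H^1(0,d;\R^3)$ with $|\gamma|\le2$ and $\gamma(d)=e_1$. Its excess energy is
\[
V_\eps(\gamma)=\int_0^d\Big(\frac12|\gamma'|^2+F_\eps(z,\gamma)\Big)dz+Lw(\gamma(0))-G[\phi_*].
\]
For a map $n$ on $\Omega$, with $\nabla'=(\partial_1,\partial_2)$, define
\[
V(x')=V_\eps(n(x',\cdot)),\qquad U(x')=\frac12\int_0^d|\nabla'n|^2dz,\qquad E_\eps[n]=\int_\T(V+U).
\]
The molecular field is
\[
\tau_\eps(n)=\Delta n+(\eps^{-2}q+\phi_*'^2)\,n-h^2\nabla w(n).
\]
We also allow $\eps=0$. In that case maps and columns are required to be $\Sp$-valued, all terms containing $q$ are dropped, and $\tau_0(n)=\Delta n+|\nabla n|^2n-h^2\nabla w(n)$.

We call $n$ \emph{admissible} if $n\in H^2_{loc}(\overline\Omega)$, $n-n_+\in H^1(\Omega)$, $|n|\le2$, and
\begin{equation}\label{BCe}
n=e_1\ \text{ on }\rP,\qquad\partial_\nu n=-L\nabla w(n)\ \text{ on }\rH .
\end{equation}
Its energy is finite, because $n_+$ is a critical point of $V_\eps$.

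Let $A$ be the no-slip Stokes operator, $\mathbb P$ the Leray projection and $\mathcal J=(I+\eps A)^{-1}$. The approximate flow is
\begin{equation}\label{GL}
\left\{\begin{aligned}
\partial_tu+Au+\mathbb P(v\cdot\nabla u)&=-\mathcal J\mathbb P\big((\nabla n)^T\tau_\eps(n)\big),\qquad v=\mathcal Ju,\\
\partial_tn+v\cdot\nabla n&=\tau_\eps(n),
\end{aligned}\right.
\end{equation}
with \eqref{BCe} and \eqref{data}. For small $\eps>0$ it has a unique global solution $(u^\eps,n^\eps)$. Its initial energy $\Ein=\frac12\|u_0\|^2+E_0[n_0]$ does not depend on $\eps$.

\begin{defn}
A Ginzburg-Landau limit is a limit $(u,n)$ of $(u^\eps,n^\eps)$ in $L^2_{loc}(\overline\Omega\times[0,\infty))$ along a sequence $\eps\to0$.
\end{defn}

Such limits exist for all data \eqref{data}, by Lemma \ref{limit}. They solve \eqref{EL}--\eqref{BC} weakly, except that the stress is $\nabla n\odot\nabla n+\mathfrak M$, where $\mathfrak M\ge0$ is the defect measure of $\nabla n^\eps\odot\nabla n^\eps$. These are measure-valued solutions of the kind studied in \cite{LR}.

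\subsection{Main results and organization of the article}

The first result bounds the energy by its gradient. It does not require $n$ to be near an equilibrium. When $\ell=\infty$, the hypothesis $E\le c_0\ell$ is void.

\begin{thm}\label{thmA}
There are $c_0,\eps_*,C>0$ with the following property. Let $0\le\eps\le\eps_*$, let $n$ be admissible, and suppose $E:=E_\eps[n]\le c_0\ell$. Put $\tau=\tau_\eps(n)$.
\begin{itemize}
\item[(1).] If $d\ne d_c$, then $0\le E\le C(1+E^2)\|\tau\|^2$.
\item[(2).] If $d=d_c$, then $0\le E\le C(1+E^2)\|\tau\|^2+C\|\tau\|\,\|n-e_1\|$.
\end{itemize}
In particular, an admissible equilibrium with $E\le c_0\ell$ equals $n_+$ or $n_-$.
\end{thm}

The second result is the P-HAN transition for arbitrary data.

\begin{thm}\label{thmB}
Assume \eqref{data} and $\Ein\le c_0\ell$. There is a time $T$ such that every Ginzburg-Landau limit has $\mathfrak M=0$ for $t>T$ and is a strong solution of \eqref{EL}--\eqref{BC} there, in the sense that
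\[
u\in L^2_tH^2\cap H^1_tL^2,\qquad n-n_+\in L^\infty_tH^2,\qquad\partial_tn\in L^2_tH^1
\]
on bounded subintervals of $(T,\infty)$. Moreover:
\begin{itemize}
\item[(1).] If $d\ne d_c$, then $T\le C(1+\Ein^2)$, and for some $\kappa=\kappa(d,h,L)>0$,
\[
\|u(t)\|_{H^1}+\|n(t)-n_\infty\|_{H^2}\le Ce^{-\kappa(t-T)}\qquad\text{for }t>T.
\]
If $d<d_c$, then $n_\infty=e_1$. If $d>d_c$, then $n_\infty$ is one of the HAN states, and $n_\infty=n_+$ when $\ell=\infty$.
\item[(2).] If $d=d_c$, then $\|u(t)\|_{H^1}+\|n(t)-e_1\|_{L^\infty}\le C't^{-\kappa'}$ for $t>T$. Here $T$, $C'$ and $\kappa'>0$ depend also on $\Ein$ and $\|n_0-e_1\|$.
\end{itemize}
\end{thm}

The third result shows that the time scale is sharp and that an energy restriction is needed in periodic cells. A smooth equilibrium of $E_0$, together with $u=0$, is a time-independent classical solution of \eqref{EL}--\eqref{BC}.

\begin{thm}\label{thmC}
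\begin{itemize}
\item[(1).] Let $d>d_c$ and $\ell=\infty$. For every $R\ge1$ there are smooth data with $\Ein\le CR$ such that every Ginzburg-Landau limit satisfies $\|n(t)-n_+\|\ge cR$ for $t\le cR^2$. Hence the exponent $2$ cannot be lowered in part {\rm(1)} of Theorem \ref{thmA} or of Theorem \ref{thmB}.
\item[(2).] Let $d>d_c$ and let $\ell$ be finite and large. Then there is a smooth equilibrium $n\ne n_\pm$ with $E_0[n]\le C\ell$.
\item[(3).] For every $d>0$ and every finite $\ell$ there are infinitely many smooth equilibria that depend on $x_1$. Along them, the mean value of $n_3^2$ over $\Omega$ tends to $1$.
\end{itemize}
\end{thm}

In \cite{LY}, the P state is shown to be the only planar equilibrium when $d\le d_c$. By part (3), this uniqueness fails for $\Sp$-valued directors in the very same cell.

Our results have two limitations. We do not decide whether $\mathfrak M$ vanishes before time $T$, and we treat equal elastic constants only. Also, the large planar data that \cite{LY} allows for $\ell=1$ are not covered by the bound $\Ein\le c_0\ell$.

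The idea behind Theorem \ref{thmA} is as follows. The horizontal energy $\int U$ is invariant under horizontal dilations, so such dilations detect only $V\ge0$. A vertical dilation, which uses the strong anchoring on P, shows that $U$ is small wherever $V$ and $\tau$ are small. Walls and defects are therefore confined to at most $CE$ unit squares. These squares may be far apart, but their projections to the coordinate axes have length at most $CE$. We can thus dilate all of them at once by a vector field of size $CE$, and this produces the factor $E^2$.

Section \ref{s2} collects estimates for columns and three integral relations. Section \ref{s3} proves small-energy regularity up to both substrates. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\subsection{A short literature review}

The closest work is \cite{LY}; see \cite{CKY} for the Fr\'eedericksz transition in 2D. Both use a planar director and a local \L ojasiewicz-Simon inequality. For $\Sp$-valued directors, global weak solutions exist in 2D \cite{LLW,Ko}. In 3D, Lin and Wang \cite{LW} obtained them for directors in a hemisphere, where $\mathfrak M=0$. We know of no published result that determines the long-time behavior of general $\Sp$-valued data in a 3D cell.

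Several of our tools are classical. Dilation arguments go back to Derrick \cite{De}. For Allen-Cahn systems they were developed by Alikakos \cite{Al}, and in the plane by Bethuel \cite{Be}, who bounds the full energy by its potential part. Our $V$ plays the role of that potential. Relaxation rates are derived from energy-dissipation inequalities in \cite{OW}. Small-energy estimates for Ginzburg-Landau systems are due to Chen and Struwe \cite{CS}; see \cite{LW} for $L^2$ tension fields and \cite{BPW} for weak anchoring. Our version uses an interpolation argument of Hedberg \cite{He}. Eventual regularity follows Leray's scheme \cite{Le}. In Section \ref{s6}, the slow-motion estimate is in the spirit of \cite{BK}, and the exclusion of bubbling follows Brezis and Coron \cite{BC}.

\section{Least-energy states and the excess energy}\label{s2}

\subsection{Estimates for columns}

We use the following facts from \cite[Section 2]{LY}, in dimension one. The minimizers of $G$ are exactly $\pm\phi_*$. If $d\le d_c$, then $\phi_*=0$. If $d>d_c$, then $\phi_*$ is smooth and decreasing, and $0<\phi_*<\pi/2$ on $[0,d)$. The second variation
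\[
Q(a)=\int_0^d(a'^2-h^2a^2\cos2\phi_*)\,dz-La(0)^2\cos2\phi_*(0),\qquad a(d)=0,
\]
is nonnegative, and $Q(a)\simeq\|a\|_{H^1}^2$ if $d\ne d_c$. For every $d$, the trace inequality gives $\|a\|_{H^1}^2\lesssim Q(a)+\|a\|^2$.

For an $\Sp$-valued column we have $V_0(\gamma)\ge G[\arcsin\gamma_3]-G[\phi_*]\ge0$. If $V_0(\gamma)=0$, then the latitude is $\pm\phi_*$ and the longitude is constant, so $\gamma=n_\pm$.

For any column put
\[
m=\min_\pm\|\gamma-n_\pm\|,\qquad\Lambda=\min_\pm\|\gamma-n_\pm\|_{H^1}^2+\|q/\eps\|^2 .
\]
Let $\sigma_0$ be a small constant. We call $\gamma$ \emph{close} if $\|\gamma-n_\pm\|_{L^\infty}\le\sigma_0$ for some sign. The sign is then unique if $d>d_c$. A close column can be written as
\[
\gamma=\Gamma(s,a,b):=\rho\,(\cos\theta\cos b,\ \cos\theta\sin b,\ \pm\sin\theta),\qquad\rho=1+s,\quad\theta=\phi_*+a,
\]
with $|s|+|a|+|b|\lesssim\sigma_0$ and $\|(s,a,b)\|\simeq m$. Set
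\[
\mathcal P=\frac{d}{dt}\Big|_{t=1}V_\eps\big(\Gamma(ts,ta,tb)\big).
\]

\begin{lem}\label{col}
If $\sigma_0$ and $\eps$ are small, then $V=V_\eps(\gamma)$ has the following properties.
\begin{itemize}
\item[(1).] $V\ge0$, $\Lambda\lesssim V+\sqrt V$ and $m^4\lesssim V$. If $d\ne d_c$, then $m^2\lesssim V$.
\item[(2).] $\|\gamma-n_\pm\|_{H^1}^2\lesssim V+\|\gamma-n_\pm\|^2$ for each sign.
\item[(3).] If $\gamma$ is close, then $V\lesssim\mathcal P$.
\end{itemize}
\end{lem}

\begin{proof}[\bf Proof]
\textbf{Step 1. Close columns.} Put
\[
\mathcal N=\|s'\|^2+\|s/\eps\|^2+\|b'\|^2+Q(a)+\|a\|^4 .
\]
We claim that $V\simeq\mathcal N\simeq\mathcal P$. Since $\rho^2=1-q$ and $q=-(1+\rho)s$, we have
\begin{align*}
V&=G[\theta]-G[\phi_*]+\int_0^d\frac{s'^2}2+\frac{q^2}{4\eps^2}+\frac{\rho^2\cos^2\theta}2\,b'^2-\frac q2(\theta'^2-\phi_*'^2),\\
\mathcal P&=G'[\theta]a+\int_0^ds'^2+\rho(1+\rho)\frac{s^2}{\eps^2}+\big(\cos^2\theta+O(\sigma_0)\big)b'^2+\rho s(\theta'^2-\phi_*'^2)-q\theta'a' .
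\end{align*}

Both $G[\theta]-G[\phi_*]$ and $G'[\theta]a$ are comparable to $Q(a)+\|a\|^4$. For $d\ne d_c$ this follows from Taylor's formula. For $d=d_c$ both are comparable to $Q(a)+\int a^4+a(0)^4$. We then use $\|a\|^4\lesssim\int a^4$, together with $\|a\|_{L^\infty}^4\lesssim\|a\|_{L^\infty}^2(Q(a)+\|a\|^2)$, which gives $\|a\|^4_{L^\infty}\lesssim Q(a)+\|a\|^4$.

The terms without a sign are bounded by a multiple of $\mathcal R=\int|s|(a'^2+|\phi_*'a'|)$. If $d\ne d_c$, then $\mathcal R\lesssim(\sigma_0+\eps)\mathcal N$. If $d=d_c$, then $\phi_*=0$ and $\|s\|_{L^\infty}^2\le2\|s\|\|s'\|\le\eps\mathcal N$. Hence
\[
\mathcal R\lesssim\|s\|_{L^\infty}\big(Q(a)+\|a\|^2\big)\lesssim(\sigma_0+\sqrt\eps)\,\mathcal N .
\]
This proves the claim, and (3) follows. For the sign to which $\gamma$ is close, we obtain
\begin{equation}\label{closeH1}
\|\gamma-n_\pm\|_{H^1}^2+\|q/\eps\|^2\lesssim\mathcal N+\|a\|^2\lesssim\mathcal N+\sqrt{\mathcal N}.
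\end{equation}
If $d\ne d_c$, the term $\|a\|^2$ is bounded by $C\mathcal N$.

\textbf{Step 2. The other columns.} Every column satisfies
\begin{equation}\label{crude}
\|\gamma'\|^2+\|q/\eps\|^2\lesssim V+C .
\end{equation}
Suppose $\eps_k\to0$ and $V_{\eps_k}(\gamma_k)\le1/k$. By \eqref{crude}, a subsequence converges uniformly and weakly in $H^1$ to an $\Sp$-valued column with $V_0\le0$. That column is $n_\pm$. So, for small $\eps$, every column that is not close has $V\gtrsim1$.

Now (1) and (2) follow from \eqref{closeH1}, \eqref{crude} and $m\lesssim1$. For (2), note that $\|\gamma-n_\pm\|\gtrsim1$ if $\gamma$ is close to $n_\mp\ne n_\pm$.
\end{proof}

\subsection{Three integral relations}

For an admissible map, $m$ and $\Lambda$ are functions of $x'$, and $m\in L^2(\T)$. We abbreviate $\tau=\tau_\eps(n)$ and $F=F_\eps(z,n)$. We write $F_z=\phi_*'\phi_*''q$ for the explicit $z$-derivative of $F_\eps$.

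\begin{lem}\label{ids}
Let $n$ be admissible with $\tau\in L^2$.
\begin{itemize}
\item[(1).] Let $Y=(Y_1(x_1),Y_2(x_2))$ be bounded and Lipschitz on $\T$, and put $\beta_i=Y_i'$. Then
\begin{equation}\label{hor}
\int_\T(\beta_1+\beta_2)V+\frac12\int_\Omega(\beta_2-\beta_1)\big(|\partial_1n|^2-|\partial_2n|^2\big)=\int_\Omega\tau\cdot(Y\cdot\nabla'n).
\end{equation}
\item[(2).] Extend $n$ periodically if $\ell<\infty$. For $\eta\in C_c^\infty(\R^2)$,
\begin{equation}\label{ver}
\begin{aligned}
\int\eta^2U+\frac d2\int_\rP\eta^2|\partial_3n|^2={}&\int\eta^2\Big(\frac12|\partial_3n|^2-F-zF_z+\frac{h^2}2\Big)dx\\
&+\int z\,\partial_3n\cdot\big(\eta^2\tau+2\eta\nabla'\eta\cdot\nabla'n\big)\,dx .
\end{aligned}
\end{equation}
\item[(3).] Let $\eta:\T\to[0,1]$ be Lipschitz, and suppose all columns over its support are close. Then
\begin{equation}\label{cacc}
\int_\T\eta^2(V+U)\lesssim\int_\T|\nabla\eta|^2m^2+\|\tau\|\,\|m\| .
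\end{equation}
\end{itemize}
\end{lem}

\begin{proof}[\bf Proof]
In (1) and (3) we may assume that $Y$ and $\eta$ have compact support. Indeed, when $\ell=\infty$, a cutoff at infinity is removed by using $V,U,m^2\in L^1$.

(1). Multiply $\tau$ by $Y\cdot\nabla'n$, which vanishes on P. The boundary term on H is $-L\int Y\cdot\nabla'(w(n))$. Integration by parts gives
\[
\int_\Omega\tau\cdot(Y\cdot\nabla'n)=\int_\T(V+U)\operatorname{div}Y-\sum_{i,j=1}^2\int_\Omega\partial_in\cdot\partial_jn\ \partial_iY_j .
\]
For our $Y$ this is \eqref{hor}.

(2). Multiply $\tau$ by $\eta^2z\,\partial_3n$ and integrate by parts. There is no term on H, since $z=0$ there. On P we use $\nabla'n=0$ and $F=h^2/2$.

(3). By continuity of $n$, the sign in $\Gamma$ is locally constant on the support of $\eta$. Test $-\tau$ with
\[
\xi=\eta^2\,\frac{d}{dt}\Big|_{t=1}\Gamma(ts,ta,tb).
\]
The column energy contributes $\int\eta^2\mathcal P\gtrsim\int\eta^2V$. The horizontal energy density is
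\[
\tfrac12\big(|\nabla's|^2+\rho^2|\nabla'a|^2+\rho^2\cos^2\theta\,|\nabla'b|^2\big).
\]
Its variation in the direction $\eta^2(s,a,b)$ is at least $c\eta^2|\nabla'n|^2-C|\nabla\eta|^2|(s,a,b)|^2$, since $\sigma_0$ is small. Finally, $\|\xi\|\lesssim\|m\|$.
\end{proof}

\section{Small-energy regularity up to the substrates}\label{s3}

This section is local, and periodic maps are extended to $\R^2\times(0,d)$. Put $S_r(y)=y+(-r,r)^2$ and $\Omega_r(y)=S_r(y)\times(0,d)$. We omit $y$ when it is fixed. From \eqref{ver}, \eqref{crude} and Young's inequality,
\begin{equation}\label{Ubound}
\int_{S_3}U\lesssim1+\int_{S_4}V+\int_{\Omega_4}|\tau|^2 .
\end{equation}

\subsection{The vertical energy controls the horizontal energy}

\begin{lem}\label{comp}
Let $\eps_k\to0$ and let $n_k$ be admissible, with $\int_{S_4}V_k+\int_{\Omega_4}|\tau_k|^2\to0$. Then along a subsequence $n_k$ converges to $n_+$ or to $n_-$ strongly in $H^1(\Omega_2)$, and $q_k/\eps_k\to0$ in $L^2(\Omega_2)$.
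\end{lem}

\begin{proof}[\bf Proof]
By Lemma \ref{col}, $\int_{S_4}\Lambda_k\to0$. By \eqref{Ubound}, a subsequence of $n_k$ converges weakly in $H^1(\Omega_3)$ and strongly in $L^2(\Omega_3)$. Almost every column of the limit is $n_+$ or $n_-$. The limit lies in $H^1$, so the sign is constant. By symmetry we take it to be $+$.

If $n_+\ne n_-$, the set of $x'\in S_3$ where the minimum in $\Lambda_k$ is attained at $n_-$ has measure tending to zero. Hence in all cases
\[
\partial_3n_k\to n_+'\ \text{ strongly},\qquad\nabla'n_k\rightharpoonup0\ \text{ weakly in }L^2(\Omega_3).
\]

Take $\eta\in C_c^\infty(S_3)$ with $\eta=1$ on $S_2$. The right side of \eqref{ver} for $n_k$ converges to its value for $n_+$. Applying \eqref{ver} to $n_+$ itself, we find
\begin{equation}\label{verlim}
\int\eta^2U_k+\frac d2\int_\rP\eta^2|\partial_3n_k|^2\longrightarrow\frac d2\,\phi_*'(d)^2\int\eta^2 .
\end{equation}

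Next test $\tau_k$ with $\psi\,n_k\times e_2$, where $\psi=\eta^2z/d$. The terms parallel to $n_k$ drop out, and $e_1\times e_2=e_3$. Therefore
\[
\int_\rP\eta^2\,\partial_3n_k\cdot e_3=\int\Big(\psi\,\tau_k+h^2\psi\nabla w(n_k)+\sum_{i=1}^3\partial_i\psi\,\partial_in_k\Big)\cdot(n_k\times e_2).
\]
The right side converges to its value for $n_+$, which is $\phi_*'(d)\int\eta^2$. By the Cauchy-Schwarz inequality,
\[
\liminf_{k\to\infty}\int_\rP\eta^2|\partial_3n_k|^2\ge\phi_*'(d)^2\int\eta^2 .
\]
Together with \eqref{verlim}, this gives $\int\eta^2U_k\to0$.
\end{proof}

\subsection{Second-order estimates}

Write $W=(\nabla n,q/\eps)$ and $B^\Omega_r(x)=B_r(x)\cap\Omega$.

\begin{lem}\label{epsreg}
There is $\delta_1\in(0,\frac18\min\{1,d\})$ such that the following holds. If $n$ is admissible, $x_0\in\overline\Omega$, $r\le\delta_1$ and
\[
\int_{B^\Omega_{4r}(x_0)}r^{-1}|W|^2+r|\tau|^2\le\delta_1,
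\]
then
\[
\int_{B^\Omega_{r/2}(x_0)}|\nabla W|^2+\frac{q^2}{\eps^4}\lesssim\frac1r .
\]
\end{lem}

\begin{proof}[\bf Proof]
Put $f=\Delta n+\eps^{-2}qn$ if $\eps>0$, and $f=\Delta n+|\nabla n|^2n$ if $\eps=0$. Then $|f|\le|\tau|+C$.

\textbf{Step 1. A Morrey bound.} Suppose either that $B_R(y)\subset\Omega$, or that $y\in\partial\Omega$ and $R<d$. For $\rho\le R$ let
\[
\vartheta(\rho)=\frac1\rho\int_{B^\Omega_\rho(y)}\frac12|\nabla n|^2+\frac{q^2}{4\eps^2}.
\]
Multiply $f$ by $(x-y)\cdot\nabla n$ and integrate over $B^\Omega_\rho(y)$. The flat boundary contributes nothing on P. On H it contributes $L\int(x-y)\cdot\nabla'(w(n))$, which is $O(\rho^2)$ after an integration by parts. Dropping nonnegative terms, we get
\[
\vartheta'(\rho)\ge-C-(2\vartheta/\rho)^{1/2}\,\|f\|_{L^2(B_R^\Omega(y))} .
\]
It follows that $\vartheta(\rho)\lesssim\vartheta(R)+R+R\|f\|^2_{L^2(B_R^\Omega(y))}$.

Given $x\in B_r^\Omega(x_0)$, apply this with center $x$ up to the radius $\min\{r,\dist(x,\partial\Omega)\}$. For larger radii, apply it with center at the nearest boundary point and $R=2r$. We obtain
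\begin{equation}\label{morrey}
\frac1\rho\int_{B^\Omega_\rho(x)}|W|^2\lesssim\delta_1\qquad\text{for }x\in B^\Omega_r(x_0),\ \rho\le r .
\end{equation}

\textbf{Step 2. Interpolation.} Let $\eta=(r-|x-x_0|)_+$. Let $g(x)$ be the supremum of the averages of $|\nabla W|$ over $B^\Omega_\rho(x)$ for $\rho\le\eta(x)/2$. Poincar\'e's inequality on these convex sets and \eqref{morrey} give, for almost every $x$,
\[
|W(x)|\lesssim\rho\,g(x)+\sqrt{\delta_1}/\rho\qquad\text{for all }\rho\le\eta(x)/2 .
\]
Optimizing in $\rho$, we find that either $|W|^2\lesssim\sqrt{\delta_1}\,g$ or $|W|\lesssim\sqrt{\delta_1}/\eta$. In both cases $\eta^2|W|^4\lesssim\delta_1(\eta^2g^2+|W|^2)$. The function $\eta g$ is bounded by a multiple of the Hardy-Littlewood maximal function of $\eta|\nabla W|1_\Omega$. Hence, with all integrals over $B^\Omega_r(x_0)$,
\begin{equation}\label{interp}
\int\eta^2|W|^4\lesssim\delta_1\int\eta^2|\nabla W|^2+|W|^2 .
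\end{equation}

\textbf{Step 3. The equation.} For $\eps>0$,
\[
-\Delta q+2\eps^{-2}q=2|W|^2+2n\cdot f .
\]
On P we have $q=0$. On H we have $\partial_\nu q=2Ln\cdot\nabla w(n)\le0$, and this vanishes unless $|n|\le\frac12$. Thus $q\,\partial_\nu q\le0$ on $\partial\Omega$. Testing with $\eta^2q/\eps^2$ yields
\[
\int\eta^2\Big(\frac{|\nabla q|^2}{\eps^2}+\frac{q^2}{\eps^4}+|\Delta n|^2\Big)\lesssim\int\eta^2\big(|W|^4+|f|^2\big)+|W|^2 .
\]
For $\eps=0$ this estimate is immediate.

Now test $\Delta n$ with $\partial_i(\eta^2\partial_in)$ for $i=1,2$, using difference quotients. By \eqref{BCe}, the boundary term is at most $C\int_\rH\eta^2|\nabla'n|^2$, and the trace inequality absorbs it. Since $\partial_3^2n=\Delta n-\Delta'n$, we get
\[
\int\eta^2|\nabla^2n|^2\lesssim\int\eta^2|\Delta n|^2+|\nabla n|^2 .
\]
Combine the last two estimates with \eqref{interp}. All integrals are finite, because $n\in H^2_{loc}(\overline\Omega)$. For small $\delta_1$ the quartic term is absorbed, and
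\[
\int\eta^2\big(|\nabla W|^2+q^2/\eps^4\big)\lesssim\int\eta^2|f|^2+|W|^2\lesssim r .\qedhere
\]
\end{proof}

\begin{prop}\label{good}
There are $\delta_*,\eps_*>0$ such that the following holds for $\eps\le\eps_*$. If $n$ is admissible and
\begin{equation}\label{gooddef}
\int_{S_4(y)}V+\int_{\Omega_4(y)}|\tau|^2\le\delta_*,
\end{equation}
then all columns over $\overline{S_1(y)}$ are close, and
\begin{equation}\label{uloc}
\|\nabla n\|_{H^1(\Omega_1(y))}+\|q/\eps\|_{H^1(\Omega_1(y))}+\|q/\eps^2\|_{L^2(\Omega_1(y))}\lesssim1 .
\end{equation}
\end{prop}

\begin{proof}[\bf Proof]
Let $\sigma>0$. By Lemma \ref{comp}, if $\delta_*$ and $\eps_*$ are small, then \eqref{gooddef} implies
\[
\|n-n_\pm\|_{H^1(\Omega_2)}+\|q/\eps\|_{L^2(\Omega_2)}\le\sigma
\]
for some sign. Fix $r\le\delta_1$ so that $r^{-1}\int_{B_{4r}^\Omega}|\nabla n_\pm|^2\le\delta_1/4$ for all centers. For small $\sigma$ and $\delta_*$, Lemma \ref{epsreg} applies at every point of $\overline{\Omega_1}$, and it gives \eqref{uloc}. Agmon's inequality then gives $\|n-n_\pm\|_{L^\infty(\Omega_1)}\lesssim\sqrt\sigma$. This is at most $\sigma_0$ for small $\sigma$.
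\end{proof}

\section{A global \L ojasiewicz inequality}\label{s4}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
We prove, for every $d$, that
\begin{equation}\label{main}
E\lesssim(1+E^2)\|\tau\|^2+\|\tau\|\,\|m\| .
\end{equation}
This is (2) when $d=d_c$. When $d\ne d_c$, Lemma \ref{col} gives $\|m\|^2\lesssim E$, and (1) follows. If $\tau=0$, then \eqref{main} gives $V=U=0$, so $n=n_\pm$.

Since $E\le1+E^2$, we may assume $\|\tau\|^2\le\delta_*/128$. The squares $S_4(y)$, with $y$ running over the integer points of $\T$, cover $\T$ exactly $64$ times. Hence $\int_{\Omega_4(y)}|\tau|^2\le\delta_*/2$ for every $y$.

Call an integer point \emph{bad} if \eqref{gooddef} fails there. A bad point satisfies $\int_{S_4(y)}V>\delta_*/2$. Let $K$ be the number of bad points, and let $N_R\subset\T$ be the union of the squares $S_R(y)$ over all bad points. Then
\begin{equation}\label{count}
K\lesssim\int_{N_4}V\le E .
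\end{equation}
If $x'\notin N_1$, then an integer point nearest to $x'$ is not bad. So the column over $x'$ is close, by Proposition \ref{good}. If $K=0$, then \eqref{cacc} with $\eta=1$ proves \eqref{main}. From now on $K\ge1$. Distances are measured in the maximum norm.

\textbf{Step 1. The vertical energy near the bad points controls $E$.} Summing \eqref{Ubound} over the bad points gives $\int_{N_3}U\lesssim K+\int_{N_4}V$. Apply \eqref{cacc} with $\eta=\min\{1,\dist(\cdot,N_1)\}$. Since $m\lesssim1$ and $|N_2|\lesssim K$, we get
\[
\int_{\T\setminus N_2}(V+U)\lesssim K+\|\tau\|\|m\|.
\]
By \eqref{count},
\begin{equation}\label{st1}
E\lesssim\int_{N_4}V+\|\tau\|\,\|m\| .
\end{equation}

\textbf{Step 2. Little energy lies far from the bad points.} Let $R\ge2$, and apply \eqref{cacc} with $\eta=\min\{1,R^{-1}\dist(\cdot,N_R)\}$. We have $|N_{2R}|\le16R^2K$ and $m^4\lesssim V$. Therefore
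\begin{equation}\label{st2}
\int_{\T\setminus N_{2R}}(V+U)\lesssim\frac{|N_{2R}|^{1/2}E^{1/2}}{R^2}+\|\tau\|\,\|m\|\lesssim\frac ER+\|\tau\|\,\|m\| .
\end{equation}

\textbf{Step 3. Dilating all bad squares at once.} Let $I_i$ be the projection of $N_{2R}$ to the $x_i$-axis, so that $|I_i|\le4RK$. Assume for the moment that
\begin{equation}\label{room}
8RK\le\ell .
\end{equation}
Define $\beta_i=1$ on $I_i$, and $\beta_i=-|I_i|/(\ell-|I_i|)$ elsewhere. The latter value is read as $0$ if $\ell=\infty$. Then $|\beta_i|\le1$, and $\beta_i$ has a primitive $Y_i$ with $|Y_i|\le4RK$. This primitive is periodic if $\ell<\infty$.

On $N_{2R}$ we have $\beta_1=\beta_2=1$, so the integrand on the left of \eqref{hor} is $2V$ there. Elsewhere, after integration in $z$, it is bounded by $2(V+U)$. Since $\|\nabla'n\|^2\le2E$, we conclude that
\begin{equation}\label{st3}
\int_{N_{2R}}V\le\int_{\T\setminus N_{2R}}(V+U)+CRK\,\|\tau\|\,E^{1/2}.
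\end{equation}

\textbf{Step 4.} Combining \eqref{count}, \eqref{st1}, \eqref{st2} and \eqref{st3}, we obtain
\[
E\le C_1\Big(\frac ER+\|\tau\|\,\|m\|+R\,\|\tau\|\,E^{3/2}\Big),
\]
where $C_1$ does not depend on $R$. Fix $R=\max\{2,2C_1\}$. By \eqref{count}, we can then choose $c_0$ so that $E\le c_0\ell$ implies \eqref{room}. Young's inequality gives \eqref{main}.
\end{proof}

\section{P-HAN transition along the hydrodynamic flow}\label{s5}

\subsection{Basic energy estimates}

For a solution of \eqref{GL}, put
\[
\cE(t)=\tfrac12\|u\|^2+E_\eps[n],\qquad D(t)=\|\nabla u\|^2+\|\tau\|^2 .
\]
We use Poincar\'e's inequality in $z$ and the Stokes estimate $\|u\|_{H^2}\lesssim\|Au\|$, both of which are uniform in $\ell$. We also use that $\mathcal J$ commutes with $A$ and has norm at most $1$.

\begin{lem}\label{exist}
For small $\eps>0$, system \eqref{GL} has a unique global solution. For $t>0$ the map $n(t)$ is admissible, $D$ is continuous, and
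\begin{equation}\label{law}
\cE'=-D,\qquad\frac{d}{dt}\|n-n_+\|\le\|\tau\|+\|\phi_*'\|_{L^\infty}\|v\| .
\end{equation}
\end{lem}

\begin{proof}[\bf Proof]
For fixed $\eps$, the operator $\mathcal J$ maps $L^2_\sigma$ into $H^2\subset L^\infty$. By duality, $\mathcal J\mathbb P$ maps $L^1+L^2$ into $L^2$. The boundary nonlinearity has bounded derivatives, and $n_+$ is a steady state. So \eqref{GL} is a subcritical perturbation of the Stokes and heat equations for $(u,n-n_+)$. The usual contraction argument gives a unique solution with
\[
u\in C_tL^2\cap L^2_tH^1,\qquad n-n_+\in C_tH^1\cap L^2_tH^2\cap H^1_tL^2 .
\]
Its existence time depends only on $\eps$ and $\|u_0\|+\|n_0-n_+\|_{H^1}$.

Let $H^1_\rP$ be the space of $H^1$ maps that vanish on P. Away from $t=0$, difference quotients in time give $u\in L^2_tH^2\cap H^1_tL^2$. They also give $\tau\in L^2_tH^1_\rP$ with $\partial_t\tau\in L^2_t(H^1_\rP)'$.

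Where $|n|>1$ we have $n\cdot\nabla w(n)=0$. The maximum principle therefore gives $|n|^2\le1+\eps^2\|\phi_*'\|^2_{L^\infty}\le4$. Testing \eqref{GL} with $(u,\tau)$ gives $\cE'=-D$. Testing the second equation with $n-n_+$ gives the inequality in \eqref{law}. By Lemma \ref{col}(2),
\begin{equation}\label{H1bd}
\|n-n_+\|_{H^1}^2\lesssim\cE+\|n-n_+\|^2 .
\end{equation}
This stays bounded on bounded time intervals, uniformly in $\eps$. So the solution is global.
\end{proof}

\begin{lem}\label{limit}
Every sequence $\eps\to0$ has a subsequence that converges to a Ginzburg-Landau limit. The limit is $\Sp$-valued, attains the data, and solves \eqref{EL}--\eqref{BC} weakly with the stress $\nabla n\odot\nabla n+\mathfrak M$. Moreover, $\tau_\eps(n^\eps)\rightharpoonup\partial_tn+u\cdot\nabla n$ weakly in $L^2_{t,x}$.
\end{lem}

\begin{proof}[\bf Proof]
By \eqref{law} and \eqref{H1bd}, on bounded time intervals $\partial_tn^\eps$ is bounded in $L^2_tL^{3/2}_{loc}$, and $\partial_tu^\eps$ is bounded in $L^2_t$ with values in the dual of the domain of $A$. The Aubin-Lions lemma gives a subsequence with $n^\eps\to n$ in $C_tL^2_{loc}$ and $u^\eps\to u$ in $L^2_{loc}$. Also $q\to0$ in $L^2_{loc}$, and $\|v^\eps-u^\eps\|\le\sqrt\eps\,\|\nabla u^\eps\|$. This gives the convergence of $\tau_\eps(n^\eps)$.

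Test the director equation with $\xi\times n^\eps$, where $\xi$ is smooth and vanishes on P. The penalty drops out, and the remaining terms pass to the limit as in \cite{Ch}. Since $|n|=1$, this is the weak form of the director equation together with its boundary condition.

Let $\psi\in C_c^\infty(\Omega)$ be divergence free. Then $\mathcal J\psi\to\psi$ in $H^2$, and
\[
\int\tau_\eps(n^\eps)\cdot(\psi\cdot\nabla n^\eps)=-\int(\nabla n^\eps\odot\nabla n^\eps):\nabla\psi+\int\phi_*'\phi_*''\,q\,\psi_3 .
\]
The last integral tends to zero. Along a further subsequence, $\nabla n^\eps\odot\nabla n^\eps$ converges in the sense of measures to $\nabla n\odot\nabla n+\mathfrak M$. This gives the momentum equation.
\end{proof}

\begin{lem}\label{high}
There are $\delta_2,C_2>0$ such that, whenever $\cE+D\le\delta_2$, all columns are close, \eqref{uloc} holds for every integer point $y$, and
\[
D'+\|Au\|^2+\|\nabla\tau\|^2\le C_2D .
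\]
\end{lem}

\begin{proof}[\bf Proof]
Take $\delta_2=\min\{1,\delta_*/64\}$, so that \eqref{gooddef} holds at every integer point. Put $g=v\cdot\nabla n$, which vanishes on $\partial\Omega$. We have $\frac12\frac d{dt}\|\tau\|^2=-E_\eps''[n](\tau-g,\tau)$, where
\begin{align*}
E_\eps''[n](\xi,\zeta)={}&\int_\Omega\nabla\xi:\nabla\zeta+\frac2{\eps^2}(n\cdot\xi)(n\cdot\zeta)-\Big(\frac q{\eps^2}+\phi_*'^2\Big)\xi\cdot\zeta+h^2\nabla^2w(\xi,\zeta)\\
&+L\int_\rH\nabla^2w(\xi,\zeta).
\end{align*}
Note that $n\cdot g=-\frac12v\cdot\nabla q$. By Young's inequality,
\[
\frac d{dt}\|\tau\|^2+\frac32\|\nabla\tau\|^2\lesssim\|\nabla g\|^2+\Big\|v\cdot\frac{\nabla q}\eps\Big\|^2+\int_\Omega\Big(1+\frac{|q|}{\eps^2}\Big)\big(|\tau|^2+|g|^2\big)+\int_\rH|\tau|^2 .
\]
By \eqref{uloc}, the contribution of each $\Omega_1(y)$ to the right side is at most a multiple of
\[
\|\nabla v\|_{L^3}^2+\|v\|_{L^\infty}^2+\|\tau\|_{L^4}^2+\|\tau\|\|\tau\|_{H^1}\lesssim\|v\|_{H^1}\|v\|_{H^2}+\|\tau\|^{1/2}\|\tau\|_{H^1}^{3/2},
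\]
with all norms taken on $\Omega_1(y)$. Summing over $y$ with H\"older's inequality, we bound the right side by a multiple of $\|\nabla u\|\|Au\|+\|\tau\|^{1/2}\|\tau\|_{H^1}^{3/2}$.

Testing the velocity equation with $Au$ gives, in the same way,
\[
\frac d{dt}\|\nabla u\|^2+\frac32\|Au\|^2\lesssim\|v\cdot\nabla u\|^2+\|(\nabla n)^T\tau\|^2\lesssim\|\nabla u\|^3\|Au\|+\|\tau\|\|\tau\|_{H^1}.
\]
Add the two estimates, and use Young's inequality and $D\le1$.
\end{proof}

\subsection{Disappearance of the defects and convergence}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
Steps 1 and 2 concern \eqref{GL}, and all their bounds are uniform in $\eps$.

\textbf{Step 1. Decay of the energy.} We have $E_\eps[n(t)]\le\cE(t)\le\Ein\le c_0\ell$, so Theorem \ref{thmA} applies for all $t>0$. We may assume $\cE>0$.

If $d\ne d_c$, then $\cE\lesssim(1+\cE^2)D$. Hence $(\log\cE+\frac12\cE^2)'\le-2\kappa$ for some $\kappa>0$. Since $s\le e^{s^2/2}$, this gives
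\begin{equation}\label{expdecay}
\cE(t)\le\exp\big(\Ein^2-2\kappa t\big).
\end{equation}

If $d=d_c$, put $Z(t)=1+\|n_0-e_1\|+\int_0^t\sqrt D$. By \eqref{law}, $\|n-e_1\|\le Z$. Treating the cases $D\le1$ and $D\ge1$ separately, we get
\[
\cE\le C_0\sqrt D\,Z,\qquad\text{where }C_0=C(1+\Ein^2).
\]
Therefore
\[
(\log Z)'=\frac{\sqrt D}Z\le\frac{C_0D}\cE=-C_0(\log\cE)',
\]
and so $Z\le Z(0)(\Ein/\cE)^{C_0}$. It follows that $-\cE'=D\ge c'\cE^{2+2C_0}$, and
\begin{equation}\label{algdecay}
\cE(t)\le C't^{-1/(1+2C_0)} .
\end{equation}

\textbf{Step 2. The dissipation stays small.} Let $\delta_3=\delta_2/(2(2+C_2))$. By Step 1 there is $T\ge2$, independent of $\eps$, with $\cE(T-1)\le\delta_3$. If $d\ne d_c$, we take $T=2+(\Ein^2+|\log\delta_3|)/(2\kappa)$.

Let $t_1\ge T-1$. By \eqref{law}, some $t_0\in(t_1,t_1+1)$ satisfies $D(t_0)\le\cE(t_1)$. As long as $\cE+D\le\delta_2$ on $[t_0,t]$, Lemma \ref{high} and \eqref{law} give
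\[
D(t)+\int_{t_0}^t\|Au\|^2+\|\nabla\tau\|^2\le(1+C_2)\,\cE(t_1),
\]
and hence $\cE(t)+D(t)\le\delta_2/2$. By continuity, these bounds hold for all $t\ge t_0$. Thus, for $t\ge T$, all columns are close, \eqref{uloc} holds for every $y$, and
\begin{equation}\label{Dsmall}
D(t)+\int_t^\infty\|Au\|^2+\|\nabla\tau\|^2\lesssim\cE(t-1).
\end{equation}

\textbf{Step 3. The limit.} By \eqref{uloc}, $n^\eps$ is bounded in $L^\infty(T,\infty;H^2_{loc})$. So $n^\eps\to n$ in $C_tH^1_{loc}$ and locally uniformly for $t\ge T$. In particular, $\mathfrak M=0$ there. By lower semicontinuity, the limit inherits \eqref{uloc} and \eqref{H1bd}, as well as the upper bounds that Step 1 and \eqref{Dsmall} provide, with $\tau=\tau_0(n)$.

All columns of $n(t)$ are close, and by continuity they are close to one and the same state $n_\infty\in\{n_+,n_-\}$. If $\ell=\infty$, then $n-n_+\in L^2$ forces $n_\infty=n_+$.

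The difference $\mu=n-n_\infty$ satisfies
\[
|\Delta\mu|\lesssim|\tau|+|\mu|+|\nabla\mu|+|\nabla\mu|^2 ,
\]
with $\mu=0$ on P and $\partial_\nu\mu=-L(\nabla w(n)-\nabla w(n_\infty))$ on H. By \eqref{uloc}, $\nabla\mu$ is bounded in $L^6$ on each $\Omega_1(y)$. On such a set,
\[
\||\nabla\mu|^2\|_{L^{3/2}}\lesssim\|\nabla\mu\|_{L^2},\qquad\||\nabla\mu|^2\|_{L^2}\lesssim\|\nabla\mu\|_{L^3}.
\]
Apply the local $W^{2,3/2}$ estimate, then the embedding $W^{2,3/2}\subset W^{1,3}$, and then the local $H^2$ estimate. Summing the squares over $y$, we get
\[
\|\mu\|_{H^2}\lesssim\|\tau\|+\|\mu\|_{H^1}.
\]
With \eqref{Dsmall} and the equations, this gives the stated regularity.

If $d\ne d_c$, then $\|\mu\|_{H^1}^2\lesssim E_0[n]$ by Lemma \ref{col}. Part (1) now follows from \eqref{expdecay} and \eqref{Dsmall}.

If $d=d_c$, then $m^4\lesssim V$ gives $\|\mu\|_{L^2(\Omega_1(y))}\lesssim E_0[n]^{1/4}$. Interpolation with \eqref{uloc} gives $\|\mu\|_{L^\infty}\lesssim E_0[n]^{1/16}$. Part (2) follows from \eqref{algdecay} and \eqref{Dsmall}.
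\end{proof}

The proof of \eqref{expdecay} uses only admissibility and the law $\cE'\le-cD$. So the same decay, with another $\kappa$, holds for any penalized flow that has these two properties, whatever its Leslie stress. We do not claim eventual regularity in that generality.

\section{Slow relaxation and equilibria of the periodic cell}\label{s6}

\subsection{Walls}

\begin{proof}[\bf Proof of parts (1) and (2) of Theorem \ref{thmC}]
(1). Let $g$ be smooth, with $g=-1$ on $[0,R]$, $g=1$ on $[R+1,\infty)$ and $|g'|\le4$. Take
\[
u_0=0,\qquad n_0=(\cos\theta_0,0,\sin\theta_0),\qquad\theta_0=g(|x'|)\,\phi_*(z).
\]
Then $\Ein\lesssim R$. Put $\lambda=\sin\phi_*(d/2)>0$. Choose a smooth $\psi:\R\to[0,1]$ with $\psi=1$ on $(-\infty,-\lambda/2]$ and $\psi=0$ on $[\lambda/2,\infty)$. Along \eqref{GL}, consider
\[
M(t)=\int_{\{|x'|<R,\ z<d/2\}}\psi(n_3),\qquad M(0)=\frac{\pi d}2R^2 .
\]
Let $\mathcal S$ be the set of $x'$ such that $\psi'(n_3(x',z))\ne0$ for some $z<d/2$. A column over $\mathcal S$ has uniform distance at least $\lambda/2$ from both $n_+$ and $n_-$. So $V\gtrsim1$ on $\mathcal S$, by Lemma \ref{col}(1). With \eqref{crude}, this gives
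\[
|\mathcal S|+\int_{\mathcal S\times(0,d)}|\nabla n|^2\lesssim\Ein .
\]
Since $\partial_tn=\tau-v\cdot\nabla n$, we get $|M'|\lesssim\sqrt{\Ein D}$. Hence
\[
|M(t)-M(0)|\lesssim\Ein\sqrt t\lesssim R\sqrt t .
\]
This bound passes to the limit $\eps\to0$. For $z<d/2$ we have $\psi(n_3)\lesssim|n-n_+|^2$. Therefore $\|n(t)-n_+\|^2\gtrsim M(t)\gtrsim R^2$ for $t\le cR^2$.

If Theorem \ref{thmA}(1) held with $E^p$ in place of $E^2$ for some $0<p<2$, then the proof of Theorem \ref{thmB} would give $T\lesssim1+R^p$. This contradicts the lower bound for large $R$.

(2). Minimize
\[
\int_0^{\ell/2}\Big(\frac12\int_0^d|\partial_1\theta|^2dz+G[\theta(x_1,\cdot)]-G[\phi_*]\Big)dx_1
\]
among functions $\theta(x_1,z)$ that vanish for $x_1\in\{0,\ell/2\}$ and for $z=d$. Cutting off $\phi_*$ near the two ends shows that the minimum is bounded independently of $\ell$. The value at $\theta=0$ is a positive multiple of $\ell$. So the minimizer is nonzero for large $\ell$.

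Its odd reflection in $x_1$ is an $\ell$-periodic weak solution of the Euler-Lagrange problem, and it is smooth by elliptic regularity. The map $n=(\cos\theta,0,\sin\theta)$ is an equilibrium with $E_0[n]\lesssim\ell$. It equals $e_1$ on $\{x_1=0\}$, so $n\ne n_\pm$.
\end{proof}

\subsection{Conformal layers}

A conformal map of a cylinder can join $e_1$ to $e_3$ across a thin layer. We show that the magnetic field holds such a layer against P, which screens the planar anchoring.

\begin{proof}[\bf Proof of part (3) of Theorem \ref{thmC}]
Let $k=2\pi N$, where $N$ is a large integer, and let $\Sigma=(\R/\frac{2\pi}k\mathbb Z)\times(0,d)$. Maps of $(x_1,z)\in\Sigma$ are defined on every periodic cell. For $n\in H^1(\Sigma;\Sp)$ with $n=e_1$ on P, put
\[
\mathcal F[n]=\int_\Sigma\frac12|\nabla n|^2+h^2w(n)+L\int_\rH w(n),
\]
\[
e(z)=\frac12\int|\nabla n|^2dx_1,\qquad\alpha(z)=\int_z^d\!\!\int n\cdot(\partial_1n\times\partial_3n).
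\]
Then $\alpha(d)=0$ and $|\alpha'|\le e$. Since $V_0\ge0$, we also have
\begin{equation}\label{Flow}
\mathcal F[n]\ge\frac{2\pi}k\,G[\phi_*],\qquad G[\phi_*]>0 .
\end{equation}
For almost every $z$, the loop $n(\cdot,z)$ has length $l$ with $l^2\lesssim e(z)/k$. If $l\le1$, it can be filled by a geodesic cone of area $O(l^2)$. The total area of an $H^1$ map from a sphere to $\Sp$ lies in $4\pi\mathbb Z$. Hence, whether or not $l\le1$,
\begin{equation}\label{iso}
\dist(\alpha(z),4\pi\mathbb Z)\lesssim e(z)/k .
\end{equation}
We minimize $\mathcal F$ over
\[
\mathcal K=\Big\{n:\ |\alpha(0)-4\pi|\le1,\ \ \int_0^{d/2}e\le1\Big\}.
\]

\textbf{Step 1. A competitor.} Use the stereographic coordinate $\omega$ in which $0$ and $1$ represent $e_3$ and $e_1$. Let
\[
\omega=\frac{\xi}{1+\xi},\qquad\xi=k^2e^{k(z-d)\pm ikx_1},
\]
with the sign that makes $\alpha(0)$ positive. This map is conformal, and on the infinite cylinder it has Dirichlet energy $4\pi$. On $\{z\ge d-1/k\}$ it differs from $e_1$ by $O(k^{-2})$, so we can make it equal to $e_1$ on P at a cost $O(k^{-4})$. The potential terms are $O(k^{-2}\log k)$, since $w\lesssim\min\{1,|\xi|^2\}$. The resulting map lies in $\mathcal K$. Thus $\inf_{\mathcal K}\mathcal F<4\pi+k^{-3/2}$ for large $k$.

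\textbf{Step 2. The constraints are inactive.} Let $n\in\mathcal K$ and $\mathcal F[n]\le4\pi+k^{-3/2}$. We claim that
\begin{equation}\label{strict}
\int_0^{d/2}e+\int_\Sigma w(n)+|\alpha(0)-4\pi|\lesssim k^{-3/2}.
\end{equation}
Choose $z_1$ with $\alpha(z_1)=2\pi$. The constraints give $|\alpha-4\pi|\le2$ on $[0,d/2]$, so $z_1>d/2$. The total variation of $\alpha$ is at most $4\pi+1$. Therefore $\alpha\in[-1,2\pi+1]$ for $z>z_1$, and $\alpha\in[2\pi-1,4\pi+1]$ for $z<z_1$. By \eqref{iso},
\[
|\alpha|\lesssim e/k\ \text{ for }z>z_1,\qquad|\alpha-4\pi|\lesssim e/k\ \text{ for }z<z_1 .
\]
Define
\[
\zeta(z)=\min\big\{1,\ \exp\big(\sqrt k\,(|z-z_1|-d/16)\big)\big\}.
\]
Then $\zeta(0)=1$ and $|\zeta'|\le\sqrt k\,\zeta$. Integrating by parts,
\[
\int_0^d(1-\zeta)\,e\ge-\int_0^d(1-\zeta)\,\alpha'=-\int_0^d\zeta'\alpha\ge4\pi\big(1-\zeta(z_1)\big)-\frac C{\sqrt k}\int_0^d\zeta e .
\]
Since $\zeta(z_1)$ is exponentially small in $\sqrt k$, for large $k$ we obtain
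\begin{equation}\label{outside}
\frac12\int_{\{|z-z_1|\ge d/16\}}e+h^2\int_\Sigma w(n)\le2k^{-3/2}.
\end{equation}

Every $\Sp$-valued column satisfies $\int_{13d/16}^d\frac14|\gamma'|^2+h^2w(\gamma)\ge c>0$, because $w(e_1)=\frac12$. If $z_1\le3d/4$, the left side of \eqref{outside} would therefore be at least $2\pi c/k$. This is impossible for large $k$. So $z_1>3d/4$, and \eqref{outside} bounds the first two terms of \eqref{strict}. The third term is bounded by using \eqref{iso} at a suitable $z<d/2$, together with $|\alpha'|\le e$.

\textbf{Step 3. The minimum is attained.} Let $n_j\rightharpoonup n$ be a minimizing sequence, with associated functions $e_j$ and $\alpha_j$. By \eqref{strict}, lower semicontinuity and Fatou's lemma, there are $z_0<d/2$ and a subsequence with $e(z_0)+e_j(z_0)\lesssim k^{-3/2}$. We may choose $z_0$ so that \eqref{iso} holds there for all these maps. Then
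\[
\alpha_j(z_0)=4\pi+O(k^{-5/2}),\qquad\alpha(z_0)=4\pi p+O(k^{-5/2})\quad\text{for some }p\in\mathbb Z .
\]
For $|n|\le1$, the integrands $\frac12|\nabla n|^2\pm n\cdot(\partial_1n\times\partial_3n)$ are nonnegative quadratic forms in $\nabla n$, with coefficients continuous in $n$. So both functionals $\mathcal F\pm\alpha(z_0)$ are weakly lower semicontinuous. It follows that
\[
\mathcal F[n]+4\pi|p-1|\le4\pi+k^{-3/2}+O(k^{-5/2}).
\]
If $p\ne1$, this contradicts \eqref{Flow} for large $k$. Hence $p=1$. Since $\int_0^{d/2}e\lesssim k^{-3/2}$, the limit $n$ lies in $\mathcal K$, and it is a minimizer.

\textbf{Step 4.} By \eqref{strict}, $n$ satisfies both constraints strictly. A modification inside a small disc or half-disc that does not raise the energy changes $\alpha(0)$ and $\int_0^{d/2}e$ only slightly, so it stays in $\mathcal K$. Thus $n$ minimizes $\mathcal F$ locally. Two-dimensional local minimizers are smooth equilibria up to the boundary, by Morrey's theorem \cite{Mo} and Schauder estimates; see \cite{CLR} for the anchoring term.

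The map $n$ depends on $x_1$, because $\alpha(0)\ne0$. By \eqref{strict}, the mean value of $1-n_3^2$ is $O(k^{-1/2})$. The energy per unit area of $\T$ is $(2+o(1))k$. So we obtain infinitely many distinct equilibria as $N\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N. D. Alikakos, \emph{Some basic facts on the system $\Delta u-W_u(u)=0$}, Proc. Amer. Math. Soc. 139 (2011), 153--162.

\bibitem{BB} G. Barbero and R. Barberi, \emph{Critical thickness of a hybrid aligned nematic liquid crystal cell}, J. Physique 44 (1983), 609--616.

\bibitem{BPW} P. Bauman, D. Phillips and C. Wang, \emph{Higher dimensional Ginzburg-Landau equations under weak anchoring boundary conditions}, arXiv:1710.11437.

\bibitem{Be} F. Bethuel, \emph{Asymptotics for two-dimensional vectorial Allen-Cahn systems}, Acta Math. 234 (2025).

\bibitem{BC} H. Brezis and J.-M. Coron, \emph{Large solutions for harmonic maps in two dimensions}, Comm. Math. Phys. 92 (1983), 203--215.

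\bibitem{BK} L. Bronsard and R. V. Kohn, \emph{Motion by mean curvature as the singular limit of Ginzburg-Landau dynamics}, J. Differential Equations 90 (1991), 211--237.

\bibitem{Ch} Y. Chen, \emph{The weak solutions to the evolution problems of harmonic maps}, Math. Z. 201 (1989), 69--74.

\bibitem{CKY} Y. Chen, S. Kim and Y. Yu, \emph{Fr\'eedericksz transition in nematic liquid crystal flows in dimension two}, SIAM J. Math. Anal. 50 (2018), 4838--4860.

\bibitem{CS} Y. Chen and M. Struwe, \emph{Existence and partial regularity results for the heat flow for harmonic maps}, Math. Z. 201 (1989), 83--103.

\bibitem{CLR} A. Contreras, X. Lamy and R. Rodiac, \emph{Boundary regularity of weakly anchored harmonic maps}, arXiv:1509.04155.

\bibitem{De} G. H. Derrick, \emph{Comments on nonlinear wave equations as models for elementary particles}, J. Math. Phys. 5 (1964), 1252--1254.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

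\bibitem{HLLW} T. Huang, F. Lin, C. Liu and C. Wang, \emph{Finite time singularity of the nematic liquid crystal flow in dimension three}, Arch. Ration. Mech. Anal. 221 (2016), 1223--1254.

\bibitem{Ko} J. Kortum, \emph{Concentration-cancellation in the Ericksen-Leslie model}, arXiv:1912.10429.

\bibitem{LR} R. Lasarzik and M. E. V. Reiter, \emph{Analysis and numerical approximation of energy-variational solutions to the Ericksen-Leslie equations}, arXiv:2210.17242.

\bibitem{Le} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934), 193--248.

\bibitem{LY} S. Li and Y. Yu, \emph{Phase transition with Rapini-Papoular surface anchoring}, arXiv:2602.09778.

\bibitem{LLW} F. Lin, J. Lin and C. Wang, \emph{Liquid crystal flows in two dimensions}, Arch. Ration. Mech. Anal. 197 (2010), 297--336.

\bibitem{LL} F. Lin and C. Liu, \emph{Nonparabolic dissipative systems modeling the flow of liquid crystals}, Comm. Pure Appl. Math. 48 (1995), 501--537.

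\bibitem{LW} F. Lin and C. Wang, \emph{Global existence of weak solutions of the nematic liquid crystal flow in dimension three}, Comm. Pure Appl. Math. 69 (2016), 1532--1571.

\bibitem{Mo} C. B. Morrey, \emph{The problem of Plateau on a Riemannian manifold}, Ann. of Math. 49 (1948), 807--851.

\bibitem{OW} F. Otto and M. G. Westdickenberg, \emph{Relaxation to equilibrium in the one-dimensional Cahn-Hilliard equation}, SIAM J. Math. Anal. 46 (2014), 720--756.

\end{thebibliography}

\end{document}
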